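\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\KK}{\mathcal K}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{A short proof of $q$--holonomicity for the colored Jones function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and L\^e showed that the colored Jones function of a link is
$q$--holonomic, using closure properties that come from the theory of holonomic
modules. We give a proof that needs only the defining state sum and Lagrange
interpolation. It bounds the order and the degree of the recursion, and it
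extends to the knot invariants of every simple Lie algebra, including $G_2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lagrange meets Jones}

Color the components of a framed oriented link $L=L_1\cup\dots\cup L_p$ by the
simple $\mathfrak{sl}_2$--modules of dimensions $n_1,\dots,n_p$. The resulting
quantum invariants form the \emph{colored Jones function}
\[
J_L\colon \N^p\longrightarrow \Z[q^{\pm1/4}],
\]
which is zero when some $n_i$ is zero. For example, the $0$--framed unknot has
\[
J(n)=\frac{q^{n/2}-q^{-n/2}}{q^{1/2}-q^{-1/2}},\qquad\text{so that}\qquad
J(n+4)-(q+q^{-1})J(n+2)+J(n)=0 .
\]
Recursions like this one can be detected by counting dimensions. A function
$f\colon\N^r\to\Q(q^{1/e})$ is \emph{$q$--holonomic} if the functions
\begin{equation}\label{eq.def}
n\longmapsto q^{a\cdot n}f(n+b),\qquad a,b\in\{0,\dots,N\}^r,
\end{equation}
span a space of dimension $O(N^r)$ over $\Q(q)$. This is the definition in
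\cite[Section 2.1]{GL1}, except that the total degree of $(a,b)$ is bounded
there, which changes $N$ by a factor of at most $2r$. When $r=1$ there are
$(N+1)^2$ functions in \eqref{eq.def}, so they are dependent for large $N$.
Clearing denominators gives a recursion
\begin{equation}\label{eq.rec}
\sum_{b=0}^{d}p_b(q,q^n)\,f(n+b)=0\quad(n\in\N),\qquad p_b\in\Z[q,Q],\quad p_d\ne0 .
\end{equation}

Our purpose is to give a short proof of the following result of Garoufalidis and
L\^e \cite[Theorems 1 and 3]{GL1}.

\begin{theorem}\label{thm.main}
For any framed oriented link $L$, the function $J_L$ is $q$--holonomic in all its
variables. In particular, $J_\KK$ satisfies a recursion \eqref{eq.rec} for any
knot $\KK$.
\end{theorem}

Keeping track of one constant gives a bound.

\begin{theorem}\label{thm.bound}
There is an absolute constant $C$ with the following property. If a $0$--framed
knot $\KK$ has a diagram with $c\ge1$ crossings, then $J_\KK$ satisfies a
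recursion \eqref{eq.rec} whose order $d$ and degree in $Q$ are at most $C^c$.
This recursion and at most $2C^c$ values determine $J_\KK$.
\end{theorem}

The method also applies to a simple Lie algebra $\mathfrak g$ of rank $\ell$,
where a color is a dominant weight $\lambda\in\N^\ell$.

\begin{theorem}\label{thm.lie}
For any simple Lie algebra $\mathfrak g$ and any framed oriented knot $\KK$, the
$\mathfrak g$--colored Jones function of $\KK$ is $q$--holonomic on $\N^\ell$.
\end{theorem}

\begin{remark}
For $\mathfrak g\neq G_2$, Theorem \ref{thm.lie} is \cite[Theorem 6]{GL1}. We
know of no earlier proof for $G_2$.
\end{remark}

\begin{remark}
The bound on the order in Theorem \ref{thm.bound} is \cite[Theorem 2(a)]{GL1}.
Part (b) of that theorem also places the required values in an initial segment
of exponential length. We bound their number but not their position.
\end{remark}

\subsection{Earlier proofs}

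The proof in \cite{GL1} writes $J_L$ as a state sum and quotes the fact that
products, linear substitutions and multisums preserve $q$--holonomicity. The
difficulty lies in this fact. It is proved in \cite{GL2} from Sabbah's theorems
on push-forwards and tensor products of holonomic modules \cite{Sa}, which are
$q$--analogues of Bernstein's theory \cite{Br}. For knots one can use the theorem
of Wilf and Zeilberger \cite{WZ} instead. One must then put the shifts of the
summand over a common denominator, deal with its poles and with boundary terms,
and make sure that the recursion does not become trivial on summation.

A second group of proofs goes through finiteness theorems for skein modules. These
are due to Belletti and Detcherry \cite{BD} and to Jordan and Romaidis \cite{JR};
see \cite{Be1} for the passage to several colors. The shortest of them, and the
work closest to ours, is Belletti's \cite{Be2}. He forms Lagrange projectors out
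of meridian curves and uses them to turn a few independent skeins into many
independent skeins of controlled degree. To reach a recursion this way one needs
a Heegaard splitting, the fusion rules, the Dehn--Thurston estimate of \cite{BD},
and the relation between peripheral ideals and recursions.

Lemma \ref{lem.key} below is the same counting mechanism for two $q$--commuting
operators, and we claim no priority for the mechanism. Our observation is that,
applied to one index at a time, it proves the closure properties directly. Thus
we keep the state sum of \cite{GL1} and need no module theory, telescoping or
skein theory.

Several other ideas are borrowed. Finding recursions by counting dimensions is
Zeilberger's approach \cite{Ze}. Factoring a substitution into a change of
variables and restrictions to hyperplanes is standard for $D$--modules \cite{Co},
and growth bounds are used in place of Hilbert polynomials in \cite{Ly}. The
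sorting argument of Lemma \ref{lem.sort} was used in type $A$ by Garoufalidis,
Lauda and L\^e \cite{GLL}.

\subsection{Plan of the proof}

In Section \ref{sec.holo} we show that setting a variable to zero, or summing over
it, lowers the growth exponent of a function by one. In Section \ref{sec.sl2} we
apply this to the state sum. These two sections contain the whole proof of Theorem
\ref{thm.main}, and they quote nothing but the definition of $J_L$. Theorems
\ref{thm.bound} and \ref{thm.lie} are proved in Sections \ref{sec.bound} and
\ref{sec.lie}.

\section{Holonomic functions and interpolation}\label{sec.holo}

\subsection{The size of a function}

To absorb fractional powers, write $q=t^e$ for a positive integer $e$, and work
over the field $\Bbbk=\Q(t)$. For $f\colon\Z^r\to\Bbbk$ and $a,b\in\Z^r$ put
$(Q^aE^bf)(x)=t^{a\cdot x}f(x+b)$. Define
\[
V_N(f)=\operatorname{span}_\Bbbk\bigl\{Q^aE^bf : a,b\in\{-N,\dots,N\}^r\bigr\},
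\qquad
\sigma(f)=\sup_{N\ge0}\frac{\dim V_N(f)}{(2N+1)^r}.
\]
We call $\sigma(f)$ the \emph{size} of $f$, and we call $f$ \emph{holonomic} if
its size is finite. The functions \eqref{eq.def} are restrictions to $\N^r$ of
elements of $V_{eN}(f)$, and $[\Bbbk:\Q(q)]=e$. So their span over $\Q(q)$ has
dimension at most
\begin{equation}\label{eq.compare}
e\,\sigma(f)\,(2eN+1)^r .
\end{equation}
Hence the restriction of a holonomic function to $\N^r$ is $q$--holonomic.

\subsection{The interpolation lemma}

\begin{lemma}\label{lem.key}
Let $X,Y$ be invertible operators on a vector space $M$ with $YX=\tau XY$, where
$\tau\in\Bbbk^*$ is not a root of unity. Let $\pi$ be a linear map defined on $M$
with $\pi X=\pi$. Then for every finite-dimensional subspace $W\subset M$,
\[
\dim\sum_{|a|,|b|\le N}X^aY^bW\ \ge\ (2N+1)\dim\pi W .
\]
\end{lemma}

\begin{proof}
Let $i,j$ range over $\{-N,\dots,N\}$. By Lagrange interpolation there are Laurent
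polynomials $p_j$, with exponents in this range, such that
$p_j(\tau^i)=\delta_{ij}$. Since $\pi Y^iX=\tau^i\pi Y^i$, we have
\[
\pi Y^i\bigl(p_j(X)Y^{-j}w\bigr)=\delta_{ij}\,\pi w\qquad(w\in W).
\]
So the image of $\sum X^aY^bW$ under the map $u\mapsto(\pi Y^iu)_i$ contains
$(\pi W)^{2N+1}$.
\end{proof}

\subsection{Assembling holonomic functions}

Linear combinations of holonomic functions are holonomic, because
$V_N(f+g)\subset V_N(f)+V_N(g)$. The other operations that we need follow from
Lemma \ref{lem.key}. Write $\|A\|$ for the sum of the absolute values of the
entries of a matrix $A$.

\begin{proposition}\label{prop.sum}
Let $f(x,y)$ be a holonomic function on $\Z^r\times\Z^s$. Let either
\begin{itemize}
\item[(a)] $g(x)=f(x,0)$, or
\item[(b)] $g(x)=\sum_{y}f(x,y)$, where $f(x,\cdot)$ has finite support for each $x$.
\end{itemize}
Then $g$ is holonomic, and $\sigma(g)\le\sigma(f)$.
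\end{proposition}

\begin{proof}
By induction we may assume $s=1$. Let $Q_y$ be multiplication by $t^y$ and let
$E_y$ be the shift $y\mapsto y+1$, so that $E_yQ_y=tQ_yE_y$.

In case (a), let $M$ be the space of all functions of $(x,y)$, let $\pi$ be
restriction to $y=0$, and take $(X,Y)=(Q_y,E_y)$. In case (b), let $M$ be the
space of functions with finite support in $y$ for each $x$, let $\pi$ be summation
over $y$, and take $(X,Y)=(E_y,Q_y)$. In both cases $\pi X=\pi$ and
$\tau=t^{\pm1}$.

Let $W$ be the span of the functions $t^{a\cdot x}f(x+b,y)$ with
$a,b\in\{-N,\dots,N\}^r$. Then $\pi W=V_N(g)$ and
$\sum_{|a|,|b|\le N}X^aY^bW=V_N(f)$. Lemma \ref{lem.key} gives
$\dim V_N(f)\ge(2N+1)\dim V_N(g)$.
\end{proof}

\begin{proposition}\label{prop.prod}
Let $f_i\colon\Z^{r_i}\to\Bbbk$ be finitely many holonomic functions, and let
$x\mapsto A_ix+w_i$ be affine maps $\Z^r\to\Z^{r_i}$. Then
$F(x)=\prod_if_i(A_ix+w_i)$ is holonomic, and
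\[
\sigma(F)\le\prod_i2^{(r_i+1)\|A_i\|}\,\sigma(f_i).
\]
\end{proposition}

\begin{proof}
Give each factor its own variables $y_i\in\Z^{r_i}$ by setting
\[
G(x,y)=\prod_if_i(z_i),\qquad z_i=y_i+A_ix+w_i .
\]
Then $F(x)=G(x,0)$, so by Proposition \ref{prop.sum}(a) it is enough to bound
$\sigma(G)$.

In $G$, shift $x$ by $b$ and $y_i$ by $b_i$, and multiply by
$t^{a\cdot x+\sum a_i\cdot y_i}$, where all entries of $a,b,a_i,b_i$ lie in
$[-N,N]$. Writing $y_i$ in terms of $z_i$ and $x$, we get a constant multiple of
\[
t^{a'\cdot x}\prod_i\bigl(Q^{a_i}E^{b_i+A_ib}f_i\bigr)(z_i),\qquad
a'=a-\sum_iA_i^{T}a_i .
\]
The $i$th function in this product lies in $V_{\rho_iN}(f_i)$, where
$\rho_i=1+\|A_i\|$. Also $|a'_j|\le\kappa_jN$, where $\kappa_j-1$ is the sum of
the absolute values of the entries in the $j$th columns of all the $A_i$. Therefore
\[
\dim V_N(G)\le\prod_{j=1}^r(2\kappa_jN+1)\prod_i\dim V_{\rho_iN}(f_i)
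\le(2N+1)^{r+\sum r_i}\prod_j\kappa_j\prod_i\rho_i^{r_i}\sigma(f_i).
\]
The stated bound follows from $1+u\le2^u$ for $u\in\N$.
\end{proof}

\subsection{Examples of holonomic functions}\label{sub.ex}

Let $\mathcal T$ be the algebra with basis $Q^aE^b$ ($a,b\in\Z$) and relation
$EQ=tQE$, and let $\mathcal T_N$ be the span of the monomials with
$|a|,|b|\le N$. There are no zero divisors in $\mathcal T$, since
lexicographically leading terms multiply.

\begin{lemma}\label{lem.one}
If $\varphi\colon\Z\to\Bbbk$ is annihilated by a nonzero $P\in\mathcal T_d$, then
$\sigma(\varphi)\le4d$.
\end{lemma}

\begin{proof}
For $N\ge d$, the subspace $\mathcal T_{N-d}P$ of $\mathcal T_N$ annihilates
$\varphi$. Hence
\[
\dim V_N(\varphi)\le(2N+1)^2-(2N+1-2d)^2\le4d(2N+1).
\]
For $N<d$ we already have $(2N+1)^2\le4d(2N+1)$.
\end{proof}

It follows that the functions below are holonomic.

\begin{itemize}
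\item[(i)] The delta function $\delta(m)$, the powers $z^m$ with $z\in\Bbbk^*$, and
$\gamma(m)^{\pm1}$, where $\gamma(m)=t^{m(m-1)/2}$. They are annihilated by $Q-1$,
$E-z$ and $E-Q^{\pm1}$ respectively.

\item[(ii)] The functions $H(m)$, $\{m\}_u!$ and $1/\{m\}_u!$, where $u$ is a
positive power of $t$. For $m\ge0$ they are given by
\[
H(m)=1,\qquad\{m\}_u!=\{1\}_u\cdots\{m\}_u,\qquad\text{where }\{j\}_u=u^j-u^{-j},
\]
and \emph{all three are defined to be zero for $m<0$}. Each satisfies a first order
recursion between its values at $m$ and $m+1$, except perhaps at $m=-1$.
Multiplying the recursion by $1-t^{m+1}$ removes the exception.

\item[(iii)] The function $t^{P(x)}$ on $\Z^r$, for an integer polynomial $P$ of
degree at most $2$. This follows from (i) and Proposition \ref{prop.prod}, since
$t^{mm'}=\gamma(m+m')\gamma(m)^{-1}\gamma(m')^{-1}$.
\end{itemize}

From now on, a quotient of factorials means the corresponding product of functions
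from (ii). It is thus defined for all integer arguments.

\section{The colored Jones function for $\mathfrak{sl}_2$}\label{sec.sl2}

\subsection{The state sum}

We recall the definition of $J_L$ from \cite{Tu,RT}, with the braiding of
\cite[Chapter 3]{Ja}. Put $t=q^{1/4}$, $v=t^2$ and $\{m\}!=\{m\}_v!$.

Draw $L$ with the blackboard framing and with both strands pointing up at each
crossing. The crossings cut the diagram into \emph{edges}; a component without
crossings counts as one edge. An edge $\epsilon$ has the color $n_\epsilon$ of its
component, and a counterclockwise rotation number $r_\epsilon\in\Z$. A
\emph{state} $\mathbf a$ gives each edge a label
$a_\epsilon\in\{0,\dots,n_\epsilon-1\}$.

At a crossing, let $n,n'$ be the colors and $a,b$ the labels of the two incoming
edges, and let $a',b'$ be the labels of the two outgoing edges, all read from left
to right. According to its sign, the crossing has weight
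\begin{align*}
B_+&=\delta(a+b-a'-b')\,(-1)^k\,t^{-(n-1-2a)(n'-1-2b)-k(k-1)}\,
\frac{\{a'\}!\,\{n-1-b'\}!}{\{k\}!\,\{b\}!\,\{n-1-a\}!},\\
B_-&=\delta(a+b-a'-b')\,t^{(n-1-2b')(n'-1-2a')+k(k-1)}\,
\frac{\{b'\}!\,\{n'-1-a'\}!}{\{k\}!\,\{a\}!\,\{n'-1-b\}!},
\end{align*}
where $k=a'-b$ in $B_+$ and $k=b-a'$ in $B_-$. These are the matrix entries of the
braiding and of its inverse. Then
\begin{equation}\label{eq.state}
J_L(\mathbf n)=\sum_{\text{states}}\ \prod_{\text{edges}}
v^{r_\epsilon(n_\epsilon-1-2a_\epsilon)}\prod_{\text{crossings}}B_\pm .
\end{equation}
For a closed braid, $r_\epsilon$ is $-1$ on the closing arcs and $0$ elsewhere, and
\eqref{eq.state} is the quantum trace used in \cite[Section 3.1]{GL1}.

\subsection{Proof of Theorem \ref{thm.main}}

By Section \ref{sub.ex} and Proposition \ref{prop.prod}, the weights $B_\pm$ are
holonomic functions on $\Z^6$. By the same proposition,
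\begin{equation}\label{eq.F}
F(\mathbf n,\mathbf a)=\prod_{\text{edges}}H(a_\epsilon)\,H(n_\epsilon-1-a_\epsilon)\,
(v^{r_\epsilon})^{n_\epsilon-1-2a_\epsilon}\prod_{\text{crossings}}B_\pm
\end{equation}
is holonomic, where the colors and labels now range over all integers. For each
$\mathbf n$ it has finite support in $\mathbf a$. By Proposition
\ref{prop.sum}(b), the sum $\sum_{\mathbf a}F(\mathbf n,\mathbf a)$ is holonomic on
$\Z^p$. Its restriction to $\N^p$ is $J_L$, which is therefore $q$--holonomic by
\eqref{eq.compare}. \qed

\section{Complexity}\label{sec.bound}

\begin{proof}[Proof of Theorem \ref{thm.bound}]
Adding at most $c$ kinks makes the blackboard framing zero. So, at the cost of
squaring $C$, we may assume that it is zero already. The diagram has $2c$ edges,
and \eqref{eq.F} has $7c$ factors. Each factor is $B_+$, $B_-$, $H$ or some $z^m$,
composed with an affine map for which $r_i\le6$ and $\|A_i\|\le6$. Lemma
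\ref{lem.one} gives $\sigma(z^m)\le4$ for every $z$, so these functions have size
at most an absolute constant $S$. By Propositions \ref{prop.sum} and
\ref{prop.prod}, the size of $\sum_{\mathbf a}F$ is at most
\[
\sigma_0=(2^{42}S)^{7c}.
\]
Take $N=\lfloor32\sigma_0\rfloor$. Then $(N+1)^2>4\sigma_0(8N+1)$, so by
\eqref{eq.compare} the functions $q^{an}J_\KK(n+b)$ with $0\le a,b\le N$ are
dependent over $\Q(q)$. This gives a recursion \eqref{eq.rec} of order and degree
at most $N$.

The leading coefficient $p_d(q,q^n)$ vanishes for at most $N$ integers $n$. So the
recursion determines $J_\KK$ from $J_\KK(0),\dots,J_\KK(d-1)$ and the values
$J_\KK(n+d)$ at those $n\in\N$.
\end{proof}

\section{The colored Jones function for a simple Lie algebra}\label{sec.lie}

We write the $R$--matrix in terms of the Chevalley generators and then sort them.
No structure constants in a PBW basis occur, so $G_2$ needs no special treatment.

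\subsection{Preliminaries}

We use the conventions of \cite{Ja}, whose parameter $q$ is our $v=q^{1/2}$. Let
$\alpha_1,\dots,\alpha_\ell$ be the simple roots, with $(\alpha,\alpha)=2$ for short
roots. Let $\rho$ be half the sum of the positive roots, and put
$v_i=v^{(\alpha_i,\alpha_i)/2}$. We identify a weight $\mu$ with the vector in
$\Z^\ell$ with coordinates $\mu_i=2(\mu,\alpha_i)/(\alpha_i,\alpha_i)$. Let $D$ be
the determinant of the Cartan matrix, and put $t=v^{1/(2D)}$. Then the functions
$v^{(\mu,\nu)}$ and $v_i^{k(k-1)/2}$ are of type (iii) in Section \ref{sub.ex}.

For $\lambda\in\N^\ell$, let $V(\lambda)$ be the simple module of the quantum group
over $\Bbbk$ with highest weight $\lambda$ and highest weight vector $\eta$. Let
$1_\mu$ be the projection onto the weight space of weight $\mu$. In this section
$E_i^{(a)}$ and $F_i^{(a)}$ denote the divided powers of the Chevalley generators,
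taken to be zero for $a<0$. We need two standard facts.

First, $E_i$ commutes with $F_j$ for $i\ne j$, and \cite[3.1.9]{Lu}
\begin{equation}\label{eq.comm}
E_i^{(a)}F_i^{(b)}1_\mu=\sum_{h\ge0}\qbinom{\mu_i+a-b}{h}_{v_i}
F_i^{(b-h)}E_i^{(a-h)}1_\mu .
\end{equation}
The binomial coefficient, taken to be zero for $h<0$, is holonomic on $\Z^2$.
Indeed, with all factorials in base $v_i$,
\[
\qbinom{m}{h}_{v_i}=\frac{\{m\}!}{\{h\}!\,\{m-h\}!}
+(-1)^h\frac{\{h-m-1\}!}{\{h\}!\,\{-m-1\}!}.
\]

Second, the $R$--matrix on $V(\lambda)\otimes V(\lambda)$ is built from the
following operators \cite[4.1.4, 5.2.1, 5.2.3]{Lu}:
\begin{align*}
T_i&=\sum_{a,b,c,\mu}\delta(b-a-c-\mu_i)\,(-1)^bv_i^{b-ac}\,
E_i^{(a)}F_i^{(b)}E_i^{(c)}1_\mu,\\
T_i^{-1}&=\sum_{a,b,c,\mu}\delta(a-b+c-\mu_i)\,(-1)^bv_i^{ac-b}\,
F_i^{(a)}E_i^{(b)}F_i^{(c)}1_\mu,\\
\Theta_i^{\pm1}&=\sum_{k,k'}\delta(k-k')\,(\mp1)^kv_i^{\mp k(k-1)/2}\{k\}_{v_i}!\;
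F_i^{(k)}\otimes E_i^{(k')},\\
\mathcal D^{\pm1}&=\sum_{\mu,\nu}v^{\mp(\mu,\nu)}\,1_\mu\otimes1_\nu .
\end{align*}
Let $s_{i_1}\cdots s_{i_m}$ be a reduced expression for the longest element of the
Weyl group, and put $S_j=T_{i_1}\cdots T_{i_{j-1}}$. The product formula of
\cite{KR,LS}, in the form of \cite[8.13 and 8.30]{Ja}, is
\begin{equation}\label{eq.R}
R=\Theta^{[m]}\cdots\Theta^{[1]}\,\mathcal D,\qquad
\Theta^{[j]}=(S_j\otimes S_j)\,\Theta_{i_j}\,(S_j\otimes S_j)^{-1}.
\end{equation}
The braiding is the flip followed by $R$.

\subsection{Words are holonomic}

A \emph{word} $X$ is a finite string of symbols $E_i^{(\cdot)}$, $F_i^{(\cdot)}$ and
$1_{(\cdot)}$. Each symbol has its own parameter, which is an integer for the first
two kinds and a weight for the third. A choice $k\in\Z^s$ of all the parameters
gives an operator $X(k)$ on $V(\lambda)$. For fixed $\lambda$, only finitely many
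of these operators are nonzero. Define $\langle X(k)\rangle_\lambda\in\Bbbk$ by
\[
1_\lambda X(k)\eta=\langle X(k)\rangle_\lambda\,\eta ,
\]
and put $\langle X(k)\rangle_\lambda=0$ if $\lambda\notin\N^\ell$.

\begin{lemma}\label{lem.sort}
For every word $X$, the function $(\lambda,k)\mapsto\langle X(k)\rangle_\lambda$ is
holonomic.
\end{lemma}

\begin{proof}
When $X(k)$ is applied to $\eta$, each symbol acts on a vector whose weight is an
affine function of $(\lambda,k)$. So each projection can be replaced by a product
of delta functions of affine forms. By Proposition \ref{prop.prod} we may assume
that there are no projections.

We use induction on the number of pairs of symbols in which an $E$ stands to the
left of an $F$. If there are none, then
$\langle X(k)\rangle_\lambda=\prod_iH(\lambda_i)\prod_j\delta(k_j)$. Otherwise $X$
has two adjacent symbols $E_i^{(a)}F_j^{(b)}$. Exchanging them gives a word $X'$
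with one such pair fewer. If $i\ne j$, the exchange does not alter the operator. If
$i=j$, then \eqref{eq.comm} gives
\[
\langle X(\dots,a,b,\dots)\rangle_\lambda=\sum_h\qbinom{\mu_i+a-b}{h}_{v_i}
\langle X'(\dots,b-h,a-h,\dots)\rangle_\lambda ,
\]
where $\mu$ is an affine function of $(\lambda,k)$. The summand vanishes unless
$0\le h\le a$, so Propositions \ref{prop.prod} and \ref{prop.sum}(b) complete the
induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm.lie}}

Call a family of operators on the modules $V(\lambda)$, or on the modules
$V(\lambda)\otimes V(\lambda)$, \emph{admissible} if it has the form
\[
\sum_kg(k)\,X(k),\qquad\text{respectively}\qquad\sum_{k,k'}g(k,k')\,X(k)\otimes X'(k'),
\]
where $X,X'$ are words and $g$ is holonomic, none of them depending on $\lambda$.
Composites of admissible families are admissible: the words are concatenated, and
the coefficients are multiplied using Proposition \ref{prop.prod}. The same holds
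for the tensor product of two admissible families on $V(\lambda)$. The formulas
above show that $T_i^{\pm1}$, $\Theta_i^{\pm1}$ and $\mathcal D^{\pm1}$ are
admissible. By \eqref{eq.R}, so is $R^{\pm1}$. So is
$K_{2\rho}^{\,r}=\sum_\mu v^{r(2\rho,\mu)}1_\mu$ for each $r\in\Z$.

Cut $\KK$ open to a long knot, drawn with its two ends and all its crossings
pointing up. Its invariant is an endomorphism of $V(\lambda)$, hence a scalar
$J'(\lambda)$, and
\[
J_\KK(\lambda)=J'(\lambda)\prod_{\alpha>0}
\frac{\{(\lambda+\rho,\alpha)\}_v}{\{(\rho,\alpha)\}_v}.
\]
The product is the quantum dimension of $V(\lambda)$. It is a Laurent polynomial in
the $t^{\lambda_i}$, so it is holonomic.

The endomorphism is defined by the same rule as \eqref{eq.state}; see \cite{RT}. One
places $R^{\pm1}$ at each crossing, with one tensor factor on each strand, and
$K_{2\rho}^{\,r_\epsilon}$ on each edge. Then one composes the operators in the order
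in which they are met along the knot. Insert the admissible expressions. Each
crossing contributes two words and one coefficient, and each edge contributes one
word and one coefficient. Concatenating the words into a single word $X$, and
multiplying the coefficients into a single holonomic function $g$, we get
\[
J'(\lambda)=\sum_kg(k)\,\langle X(k)\rangle_\lambda .
\]
The sum is finite for each $\lambda\in\Z^\ell$. It is holonomic by Lemma
\ref{lem.sort} and Propositions \ref{prop.prod} and \ref{prop.sum}(b), and so is its
product with the quantum dimension. By \eqref{eq.compare}, $J_\KK$ is
$q$--holonomic on $\N^\ell$. \qed

\end{document}
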